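# Sharp stability and instability for the scalar Calabi-type flow of Hermitian metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the existence and stability theorem of Bedulli and Vezzoni for their scalar Calabi-type flow. We prove stability under all Hermitian perturbations that are small in $C^\alpha$, for any $\alpha>0$, and show that $\alpha=0$ fails. The result covers backgrounds of nonconstant scalar curvature and some non-Kähler manifolds. For potential perturbations, we obtain existence and stability for bounded measurable metrics, with smallness required only of the trace, in BMO. This also improves the known results for the classical Calabi flow. Finally, we prove that the Fubini–Study metric on $\mathbb{CP}^n$ is unstable for every $n\ge3$.

## 1. Introduction

Let $M$ be a compact connected complex manifold of dimension $n\ge2$, and put $m=n-1$. We identify a Hermitian metric $\eta$ with the positive form $\Omega=\eta^m$, and write $s(\eta)=s(\Omega)$ for its Chern scalar curvature. Given a background Hermitian metric $\omega$, set
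$$Dv=i\partial\bar\partial(v\,\omega^{n-2}).$$
The flow of Bedulli and Vezzoni is
$$\partial_t\,\omega_t^{m}=D\,s(\omega_t).\tag{1}$$

### Previous results

The main theorem of [BV1] gives short-time existence and uniqueness for smooth data. It also asserts that $\omega_t\to\omega$ when $\omega$ is Kähler with constant scalar curvature (cscK), $\omega_0^m=\omega^m+Du_0$, and $\omega_0$ is $C^\infty$-close to $\omega$. The proof in the arXiv version assumes that the kernel of the Lichnerowicz operator consists of constants. It therefore applies when no nonzero holomorphic vector field has a zero. I know of no later improvement for (1) with $n\ge3$. Stability results for other fourth-order Hermitian flows appear in [BV2, CMS].

For $n=2$ and Kähler data, (1) is the Calabi flow. For the Calabi flow in any dimension:

* Chen and He [CH] proved stability of every cscK metric under $C^{3,\alpha}$-small potentials.
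* He and Zeng [HZ] proved short-time existence for Kähler metrics that are $L^\infty$-close to a smooth one.
* A recent preprint [O] constructs a finite-time singularity on $\mathbb{CP}^{10}$, so some restriction on the data is needed for convergence.

### New results

Call a pair $(\omega,\chi)$ of smooth Hermitian metrics *admissible* if one of the following holds:

* (a) $s(\chi)$ is constant and $D1=0$ (the latter holds if $\omega$ is Kähler);
* (b) the Chern–Ricci form $\operatorname{Ric}\chi$ vanishes.

Then $\chi$ is stationary for (1). Put $Lv=\frac{d}{d\varepsilon}\big|_{0}s(\chi^m+\varepsilon Dv)$. An admissible pair is *linearly stable* if $0$ is an algebraically simple eigenvalue of $L$ and the rest of the spectrum lies in $\{\operatorname{Re}z\le-\gamma_0\}$ for some $\gamma_0>0$.

**Theorem A.** *Let $(\omega,\chi)$ be linearly stable, $0<\alpha<1$ and $0<\gamma<\gamma_0$. There are $\delta,C>0$ such that, for every smooth Hermitian metric $\omega_0$ with $\|\omega_0-\chi\|_{C^\alpha}<\delta$, the flow (1) exists for all time and*
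$$\|\omega_t-\chi\|_{C^\alpha}\le C\|\omega_0-\chi\|_{C^\alpha},\qquad \|\omega_t-\omega_\infty\|_{C^k}=O(e^{-\gamma t})\quad\text{for all }k.$$
*The limit $\omega_\infty$ has constant Chern scalar curvature, and in case (b) it is Chern–Ricci flat. The same holds for every background $\omega'$ sufficiently $C^{2,\alpha}$-close to $\omega$ such that $(\omega',\chi)$ is admissible.*

*For the background $\omega$ in case (a), if $\omega_0^m=\chi^m+Du_0$, then $\omega_\infty=\chi$.*

*The following pairs are linearly stable.*

1. *$\omega=\chi$ is cscK, and no nonzero holomorphic vector field has a zero.*
2. *$\chi$ is Kähler–Einstein and $\omega$ is an arbitrary Kähler metric, in any class. In the Fano case we assume that there are no nonzero holomorphic vector fields.*
3. *$\omega=\chi$ is balanced and Chern–Ricci flat, and $\int|\partial v|^2\omega^n>\int Vv^2\omega^n$ for all $v\neq0$ of mean zero, where $V=n\,\omega\wedge i\partial\bar\partial\omega^{n-2}/\omega^n$. Such metrics exist on the Iwasawa manifold, which is not Kähler.*

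Case 1 contains the stability result proved in [BV1]. It replaces $C^\infty$ by $C^\alpha$ and removes the assumption that $\omega_0$ is given by a potential.

For potential perturbations, much less is needed. Let $(\omega,\chi)$ be any pair. Put $\hat s=s(\chi)$ if the pair is admissible and $\hat s=0$ otherwise. Then $\chi^m+Du$ solves (1) whenever
$$\partial_tu=s(\chi^m+Du)-\hat s.\tag{2}$$
Call $u$ *$\Lambda$-bounded* if $\Lambda^{-1}\chi^m\le\chi^m+Du\le\Lambda\chi^m$. Set
$$K_u(t)=t^{1/4}\|u(t)\|_{C^3}+t^{1/2}\|u(t)\|_{C^4}.$$
The bmo norm is the $L^1$ norm plus the BMO seminorm.

**Theorem B.** *Given $\omega,\chi$ and $\Lambda\ge1$, there are $\varepsilon,\delta>0$ with the following property. Let $u_0\in C^1(M)$ be $\Lambda$-bounded in the sense of currents, and let $\theta=\chi\wedge(\chi^m+Du_0)/\chi^n$.*

1. *If $\operatorname{dist}_{\rm bmo}(\theta,C^\infty)<\delta$, for instance if $\theta$ is continuous, then (2) has a short-time solution that is smooth for $t>0$ and tends uniformly to $u_0$ as $t\to0$. It is $4\Lambda$-bounded for small $t$ and satisfies $\limsup_{t\to0}K_u(t)\le\varepsilon$. It is the only solution with these properties.*
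2. *If $(\omega,\chi)$ is linearly stable, $D1=0$ and $\|\theta-1\|_{\rm bmo}<\delta$, then this solution exists for all time, and the metrics converge to $\chi$ exponentially in $C^\infty$.*

*Both statements hold for the classical Calabi flow in every dimension, with $\chi$ Kähler, $\chi+i\partial\bar\partial u$ in place of $\chi^m+Du$, and $\theta=\frac1n\operatorname{tr}_\chi\omega_0$. In part 2, $\chi$ may then be any cscK metric, and the limit is a cscK metric in $[\chi]$.*

The data in part 2 can be far from $\chi$ in $L^\infty$; see §5. A result in a similar spirit for the pseudo-Calabi flow, assuming $C^0$-closeness of volume forms, is in [CT].

**Theorem C.**

1. *Theorem A fails for $\alpha=0$, already on flat tori.*
2. *Let $\omega$ be the Fubini–Study metric on $\mathbb{CP}^n$, $n\ge3$. There are $\varepsilon_0>0$ and metrics $\omega_0^m=\omega^m+Du_0$, arbitrarily $C^\infty$-close to $\omega$, whose flows reach $\|\omega_t-\omega\|_{C^0}\ge\varepsilon_0$. There are also stationary metrics of this form, different from $\omega$ and arbitrarily close to it.*

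So the stability assertion of [BV1] is false without a hypothesis on vector fields, and the Chen–He theorem has no analogue for (1) when $n\geq3$. The instability first appears at order four for $n\ge4$, and at order five for $n=3$. Compare Kröncke's instability of $\mathbb{CP}^n$ under the Ricci flow [KS]. We do not classify the stable cscK metrics that have holomorphic vector fields.

**Borrowed ideas.** We treat the log-volume as a separate unknown, as is customary for the cscK equation [CH]. We use scale-invariant time weights as in [KL, HZ], Angenent's parameter trick [A], and a blow-up argument in the style of Simon [Si]. The operator $\Delta+V$ arises in gluing constructions for balanced metrics [GS]. Section 6 uses a Calabi-type ansatz; balanced metrics with the same symmetry are studied in [GG].

## 2. Preliminaries

For a real $(1,1)$-form $\beta$, let $\beta^\sharp$ be the associated $\chi$-Hermitian endomorphism. Identify a real $(m,m)$-form $\Omega$ with the Hermitian endomorphism $A$ defined by $n\beta\wedge\Omega=\operatorname{tr}(A\beta^\sharp)\chi^n$.

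If $\eta$ has eigenvalues $\lambda_i$ relative to $\chi$, then $\eta^m$ has eigenvalues $\prod_{j\ne i}\lambda_j$. Writing $\eta^m=I+T$ and $\rho=\operatorname{Ric}\chi$, we obtain
$$F(T):=\log\frac{\eta^n}{\chi^n}=\frac1m\log\det(I+T),\qquad s(\eta)=e^{-F}\operatorname{tr}\big[(I+T)(\rho-i\partial\bar\partial F)^\sharp\big].\tag{3}$$
With $\Delta=\operatorname{tr}_\chi i\partial\bar\partial$, it follows that
$$L=-\Delta P+B,\qquad Pv=\tfrac1m\operatorname{tr}Dv=\frac nm\frac{\chi\wedge Dv}{\chi^n},\qquad Bv=\operatorname{tr}(Dv\,\rho^\sharp)-s(\chi)Pv.$$
The operators $P$ and $B$ have order at most two, and $P$ is elliptic because $\chi\wedge\omega^{n-2}>0$.

Since $\chi$ is arbitrary, (2) is a strongly parabolic quasilinear equation. A smooth solution of (1) has the form $\omega_0^m+Du$ with $u=\int_0^ts\,dt$. Hence smooth data have unique smooth short-time solutions.

Let $E^k$ be the closure of $C^\infty(M)$ in $C^{k,\alpha}(M)$, with norm $\|\cdot\|_k$. Fix $\kappa$ so large that $P-\kappa:E^{k+2}\to E^k$ is invertible. Besides Schauder theory, we use the following standard facts.

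* **(F1)** $L$ generates an analytic semigroup on $E^k$ with domain $E^{k+4}$, and $\|v\|_{k+2}^2\le C\|v\|_k\|v\|_{k+4}$ [SS]. The semigroup is bounded in the sup norm for $t\le1$. The same bound holds for constant-coefficient strongly elliptic operators on $\mathbb C^n$ [F, Ch. 9].
* **(F2)** Suppose $A$ generates an analytic semigroup on $W$, $0<\beta<1$, and $p\in C^\beta([0,t_1];W)$ with $p(0)=0$ and $t_1\le2$. Then $y(t)=\int_0^te^{(t-\sigma)A}p(\sigma)\,d\sigma$ satisfies $[y']_\beta+[Ay]_\beta\le C[p]_\beta$ [L, Thm. 4.3.1].
* **(F3)** Put $Z(u,r)=\inf_{v\in C^3}\big(r^{-2}\|u-v\|_{C^0}+r\|v\|_{C^3}\big)$. Then $\|u\|_*=\sup_{0<r\le1}Z(u,r)$ is equivalent to the norm of $B^2_{\infty,\infty}$. Moreover ${\rm bmo}\subset B^0_{\infty,\infty}$, and second-order elliptic operators gain two derivatives on this scale [T].

### The examples in Theorem A

In each case $L$ takes values in the functions of mean zero. It therefore suffices to show that its eigenvalues on that subspace are negative.

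In case 1, $Dv=\frac1m(\Delta v\,I-(i\partial\bar\partial v)^\sharp)$. Thus $-mL=\Delta^2+\langle\rho,i\partial\bar\partial\,\cdot\rangle$ is the Lichnerowicz operator. It is nonnegative, and its kernel consists of the holomorphy potentials.

In cases 2 and 3, write $\rho=\lambda\chi$. Then $B=-\lambda P$, so $L=AP$ with $A=-\Delta-\lambda$. On functions of mean zero, $A$ is self-adjoint and positive; for $\lambda>0$ this is the Lichnerowicz–Matsushima eigenvalue bound. If $Lv=\mu v$ and $v\ne0$ has mean zero, then
$$\langle Pv,v\rangle=\mu\langle A^{-1}v,v\rangle .$$
In case 2, the form $\chi\wedge\omega^{n-2}$ is closed and positive, so the left side is negative. In case 3, $\omega\wedge d\omega^{n-2}=0$, so $mP=\Delta+V$ and the left side is negative by hypothesis.

The Iwasawa manifold has a holomorphic coframe with $d\varphi^1=d\varphi^2=0$ and $d\varphi^3=-\varphi^1\wedge\varphi^2$. The metric
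$$i\big(\varphi^1\wedge\bar\varphi^1+\varphi^2\wedge\bar\varphi^2+\varepsilon\,\varphi^3\wedge\bar\varphi^3\big)$$
is balanced and Chern–Ricci flat, with $V=\varepsilon/2$. Its Rayleigh quotients do not decrease as $\varepsilon$ decreases. So the condition in case 3 holds for small $\varepsilon$.

## 3. Proof of Theorem A

The flow does not smooth a general Hermitian metric: $d\omega_t^m$ is independent of $t$. We must therefore avoid differentiating $\omega_0$. We solve for the pair $(u,F)$ and use half a time derivative in place of two space derivatives.

### 3.1. Weighted spaces

Let $\ell=\ell(\tau)=\min(\tau,1)$. For a Banach space $W$ and noninteger $\beta>0$, let $H^\beta_\mu(W)$ consist of the functions $y:(0,\infty)\to W$ with finite norm
$$\sup_{\tau>0}\;e^{\gamma\tau}\ell^\mu\,\|y(\tau+\ell\,\cdot)\|_{C^\beta([0,1];W)}.$$
Let $\mathcal H^\beta_\mu(W)=W\oplus H^\beta_\mu(W)$. We view its elements as functions $y=y_\infty+\tilde y(t)$.

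Let $\Pi$ be the spectral projection onto $\ker L$. Write $v^\perp=v-\Pi v$ and $E^k_\perp=E^k\cap\ker\Pi$. Fix $\gamma'\in(\gamma,\gamma_0)$. On $E^k_\perp$ we have
$$\|L^je^{tL}\|\le C_jt^{-j}e^{-\gamma't},\qquad \|v\|_{k+4}\simeq\|Lv\|_k.\tag{4}$$

**Lemma 1.** *Let $\beta\in\{\frac14,\frac34\}$ and $0\le\mu<1$. The operator $\mathcal Gp(t)=\int_0^te^{(t-\sigma)L}p(\sigma)\,d\sigma$ is bounded from $H^\beta_\mu(E^k_\perp)$ to*
$$H^{\beta+1}_{\mu-1}(E^k)\cap H^{\beta+1/2}_{\mu-1/2}(E^{k+2})\cap H^\beta_\mu(E^{k+4}).$$

*Proof.* Let $p$ have norm one, and fix $\tau$. Choose a cutoff $\zeta$ with $\zeta=0$ for $t\le\tau-\ell/2$, $\zeta=1$ for $t\ge\tau-\ell/4$, and $|\zeta'|\le C/\ell$.

On $[\tau-\ell/2,\tau+\ell]$ we have $[\zeta p]_\beta\le C\ell^{-\mu-\beta}e^{-\gamma\tau}$. So (F2) gives the first and third bounds for $\mathcal G(\zeta p)$ on $[\tau,\tau+\ell]$.

On $[\tau,\tau+\ell]$, the remainder $y=\mathcal G((1-\zeta)p)$ satisfies $\partial_t^jy=L^jy$. By (4),
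$$\|L^jy\|_k\le C\ell^{-j}\int_0^\tau e^{-\gamma'(\tau-\sigma)}e^{-\gamma\sigma}\ell(\sigma)^{-\mu}d\sigma\le C\ell^{1-\mu-j}e^{-\gamma\tau}.$$
This proves the first and third bounds.

Now put $Y=\mathcal Gp(\tau+\ell\,\cdot)$. Apply the interpolation inequality in (F1) to $Y$ and to its second differences $\delta_h^2Y$. This gives
$$\|Y\|_{k+2}+h^{-\beta-1/2}\|\delta_h^2Y\|_{k+2}\le C\ell^{1/2-\mu}e^{-\gamma\tau}.$$
Since $\beta+\frac12\in(0,2)\setminus\{1\}$, second differences characterize $C^{\beta+1/2}$. The second bound follows. ∎

### 3.2. The linear problem

Let $\mathcal X$ be the Banach space of triples $(u,f,c)$ with $c\in\mathbb R$ and
$$u\in\mathcal H^{3/4}_0(E^2),\quad \partial_tu\in H^{1/4}_{1/2}(E^0),\quad u(0)=0,\quad f\in\mathcal H^{1/4}_{1/2}(E^2)\cap\mathcal H^{3/4}_0(E^0).$$
The value $u(0)$ exists in $E^0$ because $t^{-1/2}$ is integrable at $0$. Put $\mathcal Y=\mathcal H^{1/4}_{1/2}(E^0)\times\mathcal H^{3/4}_0(E^0)$.

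**Lemma 2.** *The map $(u,f,c)\mapsto(\partial_tu+c+\Delta f-Bu,\ f-Pu)$ is an isomorphism $\mathcal X\to\mathcal Y$.*

*Proof.* For an element of the kernel, $Pu=f$ gives $u\in C((0,\infty);E^4)$, and $\partial_tu=Lu-c$. We have $\Pi1\ne0$. Indeed, in case (a) $L1=0$. In case (b), the equation $1=Lv=-\Delta Pv$ contradicts the maximum principle. Since $\Pi u=-ct\,\Pi1$ is bounded, $c=0$. Hence $u=f=0$.

For surjectivity, let $(p,g)\in\mathcal Y$, and set
$$z=(P-\kappa)^{-1}g\in\mathcal H^{3/4}_0(E^2),\qquad b=p-Bz+\kappa\Delta z\in\mathcal H^{1/4}_{1/2}(E^0).$$
In terms of $w=u+z$, the equations become
$$\partial_tu=Lw+b-c,\qquad f=Pw-\kappa z.$$

First choose $c$ with $\Pi(b_\infty-c)=0$, and solve $Lw_\infty=c-b_\infty$ in $E^4$. Fix the free component $\Pi w_\infty$ so that $u_\infty=w_\infty-z_\infty$ satisfies $\Pi u_\infty=\int_0^\infty\Pi\tilde b\,dt$. Then define
$$\tilde u=-\int_t^\infty\Pi\tilde b\,d\sigma-e^{tL}u_\infty^\perp+\mathcal G\tilde b^\perp+L\mathcal G\tilde z^\perp .$$

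By (4), interpolation and Lemma 1, the first three terms lie in $H^{3/4}_0(E^2)\cap H^{1/4}_{1/2}(E^4)$. Lemma 1 also gives
$$\mathcal G\tilde z^\perp\in H^{3/4}_0(E^6)\cap H^{5/4}_{-1/2}(E^4).$$
So the last term lies in $H^{3/4}_0(E^2)$ and tends to $0$ in $E^0$ as $t\to0$. Moreover,
$$L\mathcal G\tilde z^\perp+\tilde z^\perp=\partial_t\mathcal G\tilde z^\perp\in H^{1/4}_{1/2}(E^4).$$

Consequently $u=u_\infty+\tilde u$ vanishes at $t=0$, $\tilde w\in H^{1/4}_{1/2}(E^4)$, and $\partial_t u=L\tilde w+\tilde b$. The two expressions $f=Pw-\kappa z=Pu+g$ give the two required bounds on $f$. ∎

### 3.3. The nonlinear problem

Put $\Psi=\omega_0^m-\chi^m$ and $T=\Psi+Du$. Define
$$\mathcal N(\Psi;u,f,c)=\Big(\partial_tu+c+\hat s-e^{-F(T)}\operatorname{tr}\big[(I+T)(\rho-i\partial\bar\partial f)^\sharp\big],\ \ f-F(T)\Big).$$
The space $\mathcal H^{3/4}_0(E^0)$ is a Banach algebra, and $\mathcal H^{1/4}_{1/2}(E^0)$ is a Banach module over it. The functions of $T$ above are convergent power series. Hence $\mathcal N$ is a smooth map into $\mathcal Y$, for $\Psi$ small in $E^0$ and $(u,f,c)$ small in $\mathcal X$.

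We have $\mathcal N(0;0)=0$, and the differential in $(u,f,c)$ is the isomorphism of Lemma 2. The implicit function theorem gives a zero $\mathbf x=(u,f,c)$, unique in a fixed ball, with
$$\|\mathbf x\|_{\mathcal X}\le C\|\Psi\|_0.\tag{5}$$
We may include $D\in\mathcal L(E^2,E^0)$ among the parameters. This covers the nearby backgrounds $\omega'$.

**Smoothness.** Embed $T^{1,0}M$ isometrically in a trivial bundle, so that endomorphisms become matrix-valued functions. Choose vector fields $X_1,\dots,X_N$ spanning $TM$. For small $a\in\mathbb R^N$, let $\phi_a$ be the time-one map of $\sum a_jX_j$.

Consider $\mathcal N_a=\phi_a^*\circ\mathcal N(\Psi;\cdot)\circ(\phi_a^*)^{-1}$. It has the same form as $\mathcal N$. Because $\Psi$ is smooth, its coefficients are smooth functions of $(a,x)$. Thus $\mathcal N_a$ depends smoothly on $a$. For small $\delta$ the differential of $\mathcal N_0$ at $\mathbf x$ is invertible, so $\mathcal N_a$ has a smooth family of zeros $\mathbf x(a)$ with $\mathbf x(0)=\mathbf x$.

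The pullbacks are uniformly bounded on $\mathcal X$. So for small $\delta$ and $a$, the zero $(\phi_a^*)^{-1}\mathbf x(a)$ of $\mathcal N$ lies in the uniqueness ball. Therefore $\mathbf x(a)=\phi_a^*\mathbf x$, and $a\mapsto\phi_a^*\mathbf x$ is smooth into $\mathcal X$.

For each $x$, the map $a\mapsto\phi_a(x)$ is a submersion at $0$. It follows that $u_\infty$ and $\tilde u(t)$ are smooth, and that
$$\|\tilde u(t)\|_{C^k}\le C_k(\omega_0)\,e^{-\gamma t}\qquad\text{for all }t>0\text{ and all }k.$$
By interpolation, $u(t)\to0$ in $C^\infty$ as $t\to0$. The equation
$$\partial_tu=s(\omega_0^m+Du)-\hat s-c$$
then shows that $u$ is smooth on $M\times[0,\infty)$.

**The limit.** The metric $\omega_\infty^m=\omega_0^m+Du_\infty$ has scalar curvature $\hat s+c$. In case (b), this says $-\Delta_{\omega_\infty}f_\infty=c$. The maximum principle gives $c=0$ and $f_\infty$ constant, so $\omega_\infty$ is Chern–Ricci flat.

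In both cases $D(\hat s+c)=0$. Hence $\omega_0^m+Du$ solves (1), and (5) gives the $C^\alpha$ estimate.

Finally, suppose that (a) holds and $\Psi=Du_0$. Write $\omega_\infty^m=\chi^m+Dv$ with $\Pi v=0$. Since $P1=0$, the kernel of $P$ consists of constants. So $\|v\|_2\le C\|Pv\|_0\le C\delta$.

Thus $(v,f_\infty,c)$ is a small zero of the time-independent version of $\mathcal N(0;\cdot)$, which maps $E^2_\perp\times E^2\times\mathbb R$ to $E^0\times E^0$. Its differential at $0$ is invertible, by the time-independent part of the proof of Lemma 2. Hence $v=0$. ∎

## 4. Proof of Theorem B

We use only strong ellipticity, the scaling of $s$ in holomorphic coordinates, and the structure
$$s(\chi^m+T)=A_2(x,T)\nabla^2T+A_{11}(x,T)(\nabla T,\nabla T)+A_1(x,T)\nabla T+A_0(x,T).\tag{6}$$
The coefficients are smooth on the convex set where $\chi^m+T>0$. We record one consequence.

**(R)** *Suppose a solution is bounded in the spatial $C^4$ norm on a parabolic cylinder, and its metrics are uniformly positive. Then all its derivatives are bounded on smaller cylinders, up to the final time.*

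Indeed, $\partial_tu$ is bounded, so by interpolation the spatial derivatives of order at most three are Hölder continuous in space and time. The equation is linear in the fourth derivatives. Interior Schauder estimates and differentiation give (R).

**Lemma 3.** *Consider either $M$ with $\Omega^\circ=\chi^m$, or $\mathbb C^n$ with constant positive forms $\omega,\Omega^\circ$ in fixed compact sets. There is $\nu_0>0$ with the following property. If $w$ is a smooth solution of $\partial_tw=s(\Omega^\circ+Dw)-s(\Omega^\circ)$ for $0<t<t_1\le1$, and*
$$\nu:=\sup_t\max_{0\le k\le4}t^{(k-2)/4}\|\nabla^kw(t)\|_\infty\le\nu_0,$$
*then $w=0$.*

*Proof.* Let $L^\circ$ be the linearization at $\Omega^\circ$. By (6), $|\partial_tw-L^\circ w|\le C\nu^2t^{-1/2}$. Since $w(t)\to0$ uniformly as $t\to0$, Duhamel's formula and (F1) give $\|w(t)\|_\infty\le C\nu^2t^{1/2}$.

Applying (R) at scale $t^{1/4}$ gives $\|\nabla^kw(t)\|_\infty\le Ct^{(2-k)/4}$ for $k\le12$. Interpolating at that scale between orders $0$ and $12$ yields $\nu\le C\nu^{4/3}$. So $\nu=0$ if $\nu_0$ is small. ∎

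**Proposition 4.** *Given $\Lambda\geq 1$ and any sufficiently small $\varepsilon>0$, there is $\delta_1>0$ with the following property. Let $u_0$ be smooth and $\Lambda$-bounded. Suppose $Z(u_0,r)\le\delta_1$ for $r^4\le t_*\le1$. Assume that $t_*\le\delta_1$ or that $s(\chi)\equiv\hat s$. Then the solution of (2) exists on $[0,t_*]$, is $2\Lambda$-bounded, and satisfies $K_u\le\varepsilon$.*

*Proof.* While the two bounds hold, (R) allows the solution to be continued, and (6) gives
$$|\partial_tu|\le|s(\chi)-\hat s|+C\varepsilon t^{-1/2}.\tag{7}$$
Suppose the proposition fails. Then there are solutions $u_j$, with constants $\delta_j\to0$, and first times $t_j>0$ at which one of the two bounds is attained. We pass to subsequences freely.

*Case 1: $t_j\to t_\infty>0$.* Then $s(\chi)\equiv\hat s$, and $u_j(0)\to0$ uniformly. By (R) and (7), $u_j$ converges to a solution $w$ with $|w|\le C\varepsilon t^{1/2}$ and $K_w\le\varepsilon$. Interpolation gives $\nu\le C\varepsilon$, so $w=0$ by Lemma 3. The bounds in (R) hold up to time $t_j$, so $u_j(t_j)\to0$ in $C^4$. This contradicts the choice of $t_j$.

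*Case 2: $r_j=t_j^{1/4}\to0$.* Let $x_j\to x_\infty$ be any convergent sequence, and work in a chart of a fixed finite holomorphic atlas. Choose $v_j$ with
$$\|u_j(0)-v_j\|_{C^0}\le2\delta_jr_j^2,\qquad\|v_j\|_{C^3}\le2\delta_j/r_j.$$
Let $Q_j$ be the quadratic Taylor polynomial of $v_j$ at $x_j$, and put
$$w_j(y,\tau)=r_j^{-2}(u_j-Q_j)(x_j+r_jy,\;r_j^4\tau),\qquad 0\le\tau\le1.$$
Then
$$|w_j(y,0)|\le C\delta_j(1+|y|^3),\qquad|\partial_\tau w_j|\le Cr_j^2+C\varepsilon\tau^{-1/2},$$
$$\tau^{1/4}|\partial^3w_j|+\tau^{1/2}|\partial^4w_j|\le C\varepsilon .$$

In the new variables, the coefficients of $\chi^m+Du_j$ are $\Omega_j^\circ+D_jw_j$. Here $\Omega_j^\circ(y)=(\chi^m+DQ_j)(x_j+r_jy)$, and $D_j$ converges to the constant-coefficient operator defined by $\omega(x_\infty)$.

The coefficients of $Q_j$ are $O(\delta_j/r_j)$, so all derivatives of $\Omega_j^\circ$ of positive order tend to zero locally uniformly. The forms $\Omega^\circ_j$ are locally bounded, because the metrics and $D_jw_j(\cdot,1)$ are. Hence $\Omega_j^\circ$ converges to a constant form $\Omega^\circ$. Since $D_jw_j(\cdot,0)\to0$ as distributions,
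$$\Lambda^{-1}\chi^m(x_\infty)\le\Omega^\circ\le\Lambda\chi^m(x_\infty).$$

By (R), $w_j$ converges locally smoothly on $\mathbb C^n\times(0,1]$ to a solution $w$ of the equation in Lemma 3. It satisfies $|w|\le C\varepsilon\tau^{1/2}$, and so $\nu\le C\varepsilon$. Thus $w=0$.

It follows that at $(x_j,t_j)$,
$$\chi^m+Du_j\to\Omega^\circ,\qquad r_j\sum_{k\le3}|\partial^ku_j|+r_j^2|\partial^4u_j|\to0.$$
Since $x_j$ was arbitrary, neither bound is attained at $t_j$ for large $j$. This is a contradiction. ∎

**Existence.** We have $Pu_0=\frac nm(\theta-1)$. Choose a smooth $g$ with $\|(P-\kappa)u_0-g\|_{\rm bmo}\le C\delta$. By (F3), $\|u_0-(P-\kappa)^{-1}g\|_*\le C\delta$. Hence $\limsup_{r\to0}Z(u_0,r)\le C\delta$.

Define $J_\sigma u_0=\sum\zeta_i\,(u_0*\varrho_\sigma)$, using a partition of unity and nonnegative mollifiers in holomorphic charts. The operators $J_\sigma$ are uniformly bounded on $C^0$ and $C^3$, so $Z(J_\sigma u_0,r)\le CZ(u_0,r)$.

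Wedging with $\omega^{n-2}$ is invertible on $(1,1)$-forms, so $i\partial\bar\partial u_0\in L^\infty$. Together with $u_0\in C^1$, this gives
$$DJ_\sigma u_0=\sum\zeta_i\,(Du_0)*\varrho_\sigma+o(1)$$
uniformly. Thus $J_\sigma u_0$ is $2\Lambda$-bounded for small $\sigma$. Apply Proposition 4 with $2\Lambda$ and a small $t_*$ independent of $\sigma$. By (R) and (7), a subsequence of the solutions converges to the required solution.

**Uniqueness.** Let $w$ be the difference of two such solutions. By (7), $\|w\|_{L^2}^2=O(t)$. Linearizing along the segment between the solutions gives $\partial_tw=\sum_{k\le4}a_k\nabla^kw$, with uniformly strongly elliptic leading part.

For small $t$, put $R=\varepsilon^{-1/2}t^{1/4}\le1$. By (6),
$$|\nabla a_4|+|a_3|\le CR^{-1},\qquad|\nabla^2a_4|+|\nabla a_3|+|a_2|+|a_1|+|a_0|\le CR^{-2}.$$
Gårding's inequality, localized at scale $R$, gives
$$\frac d{dt}\|w\|_{L^2}^2\le CR^{-4}\|w\|^2_{L^2}=\frac{C\varepsilon^2}{t}\|w\|_{L^2}^2.$$
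Take $C\varepsilon^2\le\frac12$. Then $t^{-1/2}\|w\|_{L^2}^2$ is nonincreasing for small $t$ and tends to $0$ as $t\to0$. So $w=0$ for small $t$. Uniqueness for smooth data handles later times.

**Stability.** In part 2, $\ker P=\mathbb R$. After subtracting a constant from $u_0$, (F3) gives $\|u_0\|_*\le C\delta$. We may therefore take $t_*=1$ above, and obtain $\|u(1)\|_{C^4}\le\varepsilon$. For small $\varepsilon$, Theorem A applies from time $1$.

**The Calabi flow.** The operator $T\mapsto s(\chi+T)$ on $(1,1)$-forms has the same structure (6), ellipticity and scaling. The proof applies with $D=i\partial\bar\partial$ and $P=\Delta$. In the last step we use the stability theorem of [CH]: if $\chi$ is cscK and the potential is small in $C^{3,\alpha}$, the Calabi flow exists for all time and converges exponentially in $C^\infty$ to a cscK metric in $[\chi]$. ∎

## 5. Failure at $\alpha=0$

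Let $\omega=\chi$ be a flat metric on a torus, and let $G_*$ be any positive Hermitian matrix of determinant one. Choose a smooth path $G(\sigma)$ of such matrices, with $G=G_*$ for $\sigma\le-2$ and $G=I$ for $\sigma\ge-1$.

Let $Q_\sigma$ be the Hermitian quadratic form with $DQ_\sigma=G(\sigma)-I$. The function $v_\varepsilon(z)=Q_{\varepsilon\log|z|}(z)$ is smooth and supported in a small ball, and
$$I+Dv_\varepsilon=G(\varepsilon\log|z|)+O(\varepsilon).$$
Put
$$\Omega_*=\frac{I+Dv_\varepsilon}{\det(I+Dv_\varepsilon)^{1/n}},\qquad\Omega_0=\Omega_*-Dv_\varepsilon=I+O(\varepsilon).$$

Suppose $\Omega_*+Dv$ has constant scalar curvature. By (3) and the maximum principle, its determinant is constant. Evaluating at the extrema of $v$ shows that this constant is $1$. The strong maximum principle then shows that $v$ is constant.

So $\Omega_*$ is the only possible limit of constant scalar curvature for the flow from $\Omega_0$. But $\Omega_0\to I$ uniformly as $\varepsilon\to0$, whereas $\Omega_*(0)=G_*$ is as far from $I$ as we like. This proves Theorem C(1). ∎

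If we use instead a path of positive matrices with $\operatorname{tr}G=n$, then $u_0=v_\varepsilon$ satisfies the hypotheses of Theorem B(2) for small $\varepsilon$. Its metric stays a fixed $C^0$ distance from $\chi$.

## 6. Instability of $\mathbb{CP}^n$

Let $\omega=i\partial\bar\partial\log|Z|^2$, so that $\operatorname{Ric}\omega=\lambda\omega$ with $\lambda=n+1$. Put $q=n-2\ge1$. Split $Z=(Z',Z'')\in\mathbb C^2\oplus\mathbb C^{n-1}$, and set
$$x=|Z'|^2/|Z|^2,\qquad y=1-x,\qquad h=x-\tfrac2{n+1}.$$

We work with $U(2)\times U(n-1)$-invariant functions of mean zero. Write $\Omega(u)=\omega^m+mDu$, and let $S(u)$ be $s(\Omega(u))$ minus its $\omega^n$-mean. After rescaling time, the flow is $\partial_tu=S(u)$.

The linearization of $S$ at $0$ is $\mathcal L=-\Delta(\Delta+\lambda)$. On our space of functions, its kernel is $\mathbb Rh$, and it is negative definite on $h^\perp$.

### 6.1. An explicit approximate equilibrium

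Let $\omega_a$ be the pullback of $\omega$ under $(Z',Z'')\mapsto(e^{a/2}Z',Z'')$. With $b=e^a-1$, the pullbacks of $x,y,h$ are
$$\xi=\frac{(1+b)x}{1+bx},\qquad\bar\xi:=1-\xi=\frac y{1+bx},\qquad h_a=\xi-\tfrac2{n+1}.$$
In particular $(\Delta_a+\lambda)h_a=0$, where $\Delta_a$ is the Laplacian of $\omega_a$.

Normalize $dd^c=i\partial\bar\partial$. On $\{0<x<1\}$, set
$$\sigma_1=dd^c\log|Z'|^2,\qquad\sigma_2=dd^c\log|Z''|^2,\qquad\vartheta=d^c\log(x/y).$$
Then $\sigma_1^2=\sigma_2^{q+1}=0$, $d\vartheta=\sigma_1-\sigma_2$, and
$$\omega_a=\sigma_2+d(\xi\vartheta)=d\xi\wedge\vartheta+\xi\sigma_1+\bar\xi\sigma_2.$$

For a pair $W=(W_1,W_2)$ of functions of $x$, define
$$[W]=d\big(\vartheta\wedge(W_1\sigma_1\sigma_2^{q-1}+W_2\sigma_2^q)\big).$$
Let $\Gamma(\zeta)=(1-\zeta)^{q-1}(q\zeta,\,1-\zeta)$. For $u=u(x)$, we have
$$Du=[\,xy\,u'(x)\,\Gamma(x)\,],\qquad\omega_a^m-\omega^m=m\Big[\int_x^\xi\Gamma(\zeta)\,d\zeta\Big].\tag{8}$$
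The first identity follows from $Du=d(xyu'\vartheta\wedge\omega^q)$. The second follows by differentiating in $a$.

Decompose
$$\int_x^\xi\Gamma(\zeta)\,d\zeta=w\,\Gamma(x)+v\,(\xi,-\bar\xi).\tag{9}$$
Applying $W\mapsto yW_1-qxW_2$ to (9) gives
$$v\,(y\xi+qx\bar\xi)=q\int_x^\xi(1-\zeta)^{q-1}(\zeta-x)\,d\zeta .$$
Since $\xi-x=bx\bar\xi$ and $y\xi+qx\bar\xi=(m+b)x\bar\xi$, we find $v=\xi\bar\xi^{\,q}k$, where
$$k=\frac{qb^2}{(m+b)(1+b\bar\xi)}\int_0^1(1-\sigma)(1+\sigma bx)^{q-1}d\sigma=\frac{q}{2m}a^2+O(a^3).\tag{10}$$

The second component of (9) reads
$$wy^q=bx\bar\xi^{\,q+1}\int_0^1(1+\sigma bx)^qd\sigma+k\,\xi\bar\xi^{\,q+1}.$$
Thus $w/(xy)$ is smooth in $(a,x)$, including at $x=0,1$, and equals $a+O(a^2)$. Let $u_a$ be its primitive in $x$ with mean zero. Then $u_a$ is smooth on $\mathbb{CP}^n$, $u_a=ah+O(a^2)$, and by (8) and (9),
$$\Omega(u_a)=\omega_a^m-m\,[v(\xi,-\bar\xi)].$$

From now on, primes on $W_i$ and $k$ denote $d/d\xi$. Compare
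$$[W]=(W_2-W_1)\sigma_1\sigma_2^q+d\xi\wedge\vartheta\wedge(W_2'\sigma_2^q+W_1'\sigma_1\sigma_2^{q-1})$$
with
$$\tfrac1m\omega_a^m=\xi\bar\xi^{\,q}\sigma_1\sigma_2^q+d\xi\wedge\vartheta\wedge(\bar\xi^{\,q}\sigma_2^q+q\xi\bar\xi^{\,q-1}\sigma_1\sigma_2^{q-1}).$$
Relative to $\omega_a$, we therefore have $\Omega(u_a)=I+\tau$, where $\tau$ has eigenvalues
$$\tau_0=k,\qquad\tau_1=\xi\bar\xi k'+(1-n\xi)k,\qquad\tau_2=-\frac{\tau_0+\tau_1}q,\tag{11}$$
with multiplicities $1,1,q$. In particular, $\operatorname{tr}\tau=0$ and $\tau=O(a^2)$.

### 6.2. The reduced equation

Suppose $\Omega=I+T$ relative to $\omega_a$, with $T=\tau+O(a^4)$ in $C^2$. Then $F=F(T)$ is $O(a^4)$ in $C^2$, and $\operatorname{tr}T=mF+\frac12|\tau|^2+O(a^6)$. Formula (3), with $\chi=\omega_a$, gives
$$s(\Omega)=n\lambda-(\Delta_a+\lambda)F+\frac\lambda2|\tau|^2+O(a^6).\tag{12}$$
In particular $S(u_a)=O(a^4)$. This holds in every $C^j$, because $S(u_a)$ is jointly smooth in $a$ and the point.

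Since $\mathcal L$ is invertible on $h^\perp$, the implicit function theorem gives $z_a\perp h$ and $\phi(a)\in\mathbb R$, smooth in $a$, such that
$$U_a=u_a+z_a\quad\text{satisfies}\quad S(U_a)=\phi(a)h.$$
The functions $U_a$ are smooth by elliptic regularity, and $z_a=O(a^4)$ in each $C^j$.

Apply (12) to $\Omega(U_a)$ and integrate against $h_a\omega_a^n$. The constants and the term containing $F$ drop out. Writing $\mathbb E$ for the $\omega_a^n$-average, we obtain
$$\phi(a)\,(1+O(a))\,\mathbb E[h_a^2]=\frac\lambda2\,\mathbb E\big[h_a|\tau|^2\big]+O(a^6).\tag{13}$$
Under $\mathbb E$, the variable $\xi$ has density proportional to $\xi(1-\xi)^q$. Hence
$$\mathbb E[h_a\xi]=\mathbb E[h_a^2],\qquad \mathbb E[h_a\xi^2]=\tfrac6{n+3}\,\mathbb E[h_a^2].$$

**The case $n\ge4$.** By (10) and (11),
$$|\tau|^2=\frac{q^2a^4}{4m^2}\Big(2+\frac4q+\frac{n^2}q(m\xi^2-2\xi)\Big)+O(a^5).$$
Since $\frac{6m}{n+3}-2=\frac{4(n-3)}{n+3}$, equation (13) gives
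$$\phi(a)=\frac{n^2(n+1)(n-2)(n-3)}{2(n-1)^2(n+3)}\,a^4+O(a^5).$$

**The case $n=3$.** Here $h_a=\xi-\frac12$, and (10) becomes
$$k=\frac{\tanh^2(a/2)}{1-2\tanh(a/2)h_a}=\frac{a^2}4\big(1+ah_a+O(a^2)\big).$$
Substituting in (11), we get
$$|\tau|^2=\frac{a^4}{16}\Big(\frac32+18h_a^2+48a\,h_a^3\Big)+O(a^6).$$
The odd moments of $h_a$ vanish, $\mathbb E[h_a^2]=\frac1{20}$, and $\mathbb E[h_a^4]=\frac3{560}$. Therefore
$$\phi(a)=\tfrac9{14}\,a^5+O(a^6).$$

In every dimension $n\ge3$, both $\phi$ and $d\phi/da$ are thus positive on some interval $(0,a_0]$.

### 6.3. Escape from a fixed neighbourhood

Write a small $u$ uniquely as $U_a+\psi$ with $\psi\perp h$. Fix an integer $j>n+4$. On $h^\perp$, use the norms $|\psi|_j=\|(-\mathcal L)^{j/4}\psi\|_{L^2}$. These are equivalent to the $W^{j,2}$ norms, and $|\psi|_j$ controls $\|\psi\|_{C^4}$.

The flow becomes
$$\dot a\,\partial_aU_a+\dot\psi=\phi(a)h+\mathcal L\psi+R,\qquad R=\int_0^1\big(S'(U_a+\sigma\psi)-S'(0)\big)\psi\,d\sigma .\tag{14}$$
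Consider the region
$$0<a\le a_0,\qquad|\psi|_j\le\phi(a).$$
The coefficients of $S'(v)-S'(0)$ are smooth functions of the $4$-jet of $v$ and vanish at $v=0$. In this region, the Moser product estimates therefore give
$$\|R\|_{L^2}\le Ca|\psi|_j,\qquad\|R\|_{W^{j-2,2}}\le Ca|\psi|_{j+2}.$$

We also have $\partial_aU_a=h+O(a)$. Projecting (14) onto $h$ and onto $h^\perp$, and shrinking $a_0$, we obtain
$$\tfrac12\phi(a)\le\dot a\le2\phi(a)$$
and
$$\frac12\frac d{dt}|\psi|_j^2\le-(1-Ca)|\psi|_{j+2}^2+Ca\,\phi(a)|\psi|_j\le-c|\psi|_j^2+Ca\,\phi(a)|\psi|_j .$$
For small $a_0$, the last expression is negative whenever $|\psi|_j=\phi(a)$. Meanwhile $\phi(a(t))$ increases. So a solution can leave the region only through $a=a_0$. By (R), it exists for as long as it stays in the region.

Start at $u=U_{a_1}$, with $a_1>0$ arbitrarily small. Since $\dot a\ge\phi(a_1)/2$, the solution reaches $a=a_0$ in finite time. At that time,
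$$\int h\,\omega\wedge(\omega_t^m-\omega^m)=\frac mn\int h\,\Delta u\;\omega^n=-\frac{m\lambda}n\int h\,U_{a_0}\,\omega^n .$$
The right side is nonzero and independent of $a_1$. Hence $\|\omega_t-\omega\|_{C^0}\ge\varepsilon_0$ for a fixed $\varepsilon_0>0$. Since $U_{a_1}\to0$ in $C^\infty$ as $a_1\to0$, this proves the instability.

Finally, repeat the derivation of (8) for the splitting $\mathbb C\oplus\mathbb C^n$. Now $\sigma_1=0$, and we get $\omega_a^m=\omega^m+mDu$ exactly, with
$$\frac{du}{dx}=\frac1{xy^{q+1}}\int_x^\xi(1-\zeta)^qd\zeta .$$
This function is smooth on $[0,1]$. These Fubini–Study metrics $\omega_a\ne\omega$ are stationary and tend to $\omega$ as $a\to0$. This completes the proof of Theorem C. ∎
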